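\documentclass[preprint]{elsarticle}
\usepackage{proof}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{url}
\usepackage[margin=1in]{geometry}

\newcommand{\ML}{\mathrm{ML}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Emp}{\mathbf{0}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Two}{\mathbf{2}}
\newcommand{\Nat}{\mathbf{N}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\nx}{\mathit{nx}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Pred}{\mathrm{Pred}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Tscr}{\mathcal{T}}
\newcommand{\Sscr}{\mathcal{S}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\code}[1]{\mathtt{#1}}
\newcommand{\step}{\mathrel{\triangleright}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
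\newdefinition{definition}{Definition}
\newdefinition{remark}{Remark}
\newproof{proof}{Proof}
\def\qed{$\hfill\Box$}
\newenvironment{lemmacp}[1]{\medskip\noindent{\bf Lemma~\ref{#1}.} \em}{}

\begin{document}

\begin{frontmatter}

\title{Injective Type Constructors and Extensionality in Predicative Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Dependently typed languages sometimes treat the constructors of data
  types as injective in their parameters. In 2010 Hur showed that this
  principle refutes the excluded middle, and asked whether his diagonal
  argument can be carried out intuitionistically. With an impredicative
  sort of propositions it can. We answer the question for predicative
  Martin-L\"of type theory, where the answer turns on function
  extensionality. With it, injectivity is inconsistent: equations
  between types then encode enough quantification and implication to
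  reproduce Russell's paradox. Without it, all declared constructors
  can consistently be injective. The particular constructor used by Hur
  can be injective even in extensional type theory. The paradox rests on
  a form of Cantor's theorem that needs no power types and no universes.
  In particular, a locally cartesian closed category in which every
  object embeds into one fixed object is a preorder.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Programming with inductive families relies on unification. When a
pattern is matched, the system solves equations between indices, using
the fact that the constructors of a data type are injective. Indices may
themselves be types, and it is then tempting to treat \emph{type}
constructors in the same way, so that an equation between $D\,\delta$
and $D\,\delta'$ yields an equation between $\delta$ and $\delta'$. Early
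versions of Agda did this.

The difficulty is one of size. The parameters of a small data type may
range over a large type. Hur~\cite{Hur10a} considered the declaration
\[
  \kw{data}\ H : (\Un_0\to\Un_0)\to\Un_0
\]
with no term constructors. Injectivity of $H$ embeds $\Un_0\to\Un_0$
into $\Un_0$, and Cantor's argument then refutes the excluded middle. Hur
asked whether the classical axiom is essential, since otherwise the
system would be inconsistent outright. An argument of Miquel, reported
in~\cite{Hur10b}, dispenses with the excluded middle if there is an
impredicative sort of propositions. Predicatively that argument is
blocked: Russell's predicate quantifies over all predicates on $\Un_0$,
so its values do not lie in $\Un_0$. O'Connor~\cite{OConnor10} reported
that his attempts to reach a contradiction failed because of
predicativity. Agda has since confined the principle to an option, which
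its manual describes as anti-classical and possibly
inconsistent~\cite{Agda}.

We settle the question for a predicative type theory $\ML$ with a
hierarchy of universes and inductive families with arbitrarily large
parameters. There are three results.
\begin{enumerate}
\item With function extensionality, injectivity of type constructors is
  inconsistent (Theorem~\ref{thm:inconsistent}). One declaration without
  term constructors is enough. The proof uses no classical axiom,
  impredicativity, univalence or uniqueness of identity proofs.
\item Without function extensionality, injectivity of all declared type
  constructors is consistent (Theorem~\ref{thm:int}).
\item Injectivity of Hur's constructor $H$ alone is consistent with
  function extensionality, and even with equality reflection
  (Theorem~\ref{thm:ext}).
\end{enumerate}
Thus Hur's own diagonalization cannot be made intuitionistic, whereas a
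different constructor does give an intuitionistic contradiction once
functions are extensional.

The first result is the main one. Its idea is to stop trying to make
Russell's predicate small. We represent a predicate on $\Un_0$ by two
functions $\Un_0\to\Un_0$, and say that it holds where they agree. An
equation between small types is a large proposition, but it is named by
two small types. Injectivity and extensionality together imply that
propositions of this form are closed under quantification over large
types and under implication. They therefore behave like an impredicative
sort, and Miquel's argument applies to them.

Nothing in this reasoning depends on $\Un_0$ being a universe. For an
arbitrary type $U$ we construct a type $\Theta(U)$, using only dependent
products, dependent sums and identity types, and show that an injection
of $\Theta(U)$ into $U$ forces all elements of $U$ to be equal
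(Theorem~\ref{thm:cantor}). A function space will not do in place of
$\Theta(U)$, since an injection of $\Nat\to\Nat$ into $\Nat$ is
constructively consistent~\cite{Bauer15}. Read categorically, the theorem
says that a locally cartesian closed category with a universal object is
a preorder (Corollary~\ref{cor:lccc}). This strengthens the theorem of
Pitts and Taylor~\cite{PittsTaylor89} that such a category is degenerate
if it has a generic morphism.

Section~\ref{sec:ml} presents the type theory and the injectivity
principle. Section~\ref{sec:paradox} proves Cantor's theorem for
$\Theta(U)$ and draws its consequences. Section~\ref{sec:models} contains
the two consistency proofs, which share a translation into the untyped
$\lambda$-calculus. Section~\ref{sec:related} discusses earlier work and
what remains open. The computation rules are listed
in~\ref{app:rules}, and the soundness of the two models is verified
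in~\ref{app:sound}.

\section{The type theory $\ML$}
\label{sec:ml}

\begin{figure}[t]
\[
\infer{\diamond\ \kw{ctx}}{}
\qquad
\infer{\Gamma,x{:}A\ \kw{ctx}}{\Gamma\vdash A:\Un_i}
\qquad
\infer{\Gamma\vdash x:A}{\Gamma\ \kw{ctx} & (x{:}A)\in\Gamma}
\qquad
\infer[(c{:}A)\mbox{ declared}]{\Gamma\vdash c:A}{\Gamma\ \kw{ctx} & \vdash A:\Un_i}
\]
\[
\infer{\Gamma\vdash\Un_i:\Un_{i+1}}{\Gamma\ \kw{ctx}}
\qquad
\infer{\Gamma\vdash A:\Un_{i+1}}{\Gamma\vdash A:\Un_i}
\qquad
\infer{\Gamma\vdash t:B}{\Gamma\vdash t:A & \Gamma\vdash A\equiv B:\Un_i}
\]
\dotfill
\[
\infer{\Gamma\vdash\Pi x{:}A.B:\Un_i}{\Gamma\vdash A:\Un_i & \Gamma,x{:}A\vdash B:\Un_i}
\qquad
\infer{\Gamma\vdash\lambda x.t:\Pi x{:}A.B}{\Gamma,x{:}A\vdash t:B}
\qquad
\infer{\Gamma\vdash f\,a:B[a/x]}{\Gamma\vdash f:\Pi x{:}A.B & \Gamma\vdash a:A}
\]
\[
\infer{\Gamma\vdash\Sigma x{:}A.B:\Un_i}{\Gamma\vdash A:\Un_i & \Gamma,x{:}A\vdash B:\Un_i}
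\qquad
\infer{\Gamma\vdash\pair ab:\Sigma x{:}A.B}{\Gamma\vdash a:A & \Gamma\vdash b:B[a/x]}
\]
\[
\infer{\Gamma\vdash\pi_1z:A}{\Gamma\vdash z:\Sigma x{:}A.B}
\qquad
\infer{\Gamma\vdash\pi_2z:B[\pi_1z/x]}{\Gamma\vdash z:\Sigma x{:}A.B}
\]
\dotfill
\[
\infer{\Gamma\vdash\Id_A(a,b):\Un_i}{\Gamma\vdash A:\Un_i & \Gamma\vdash a:A & \Gamma\vdash b:A}
\qquad
\infer{\Gamma\vdash\refl:\Id_A(a,a)}{\Gamma\vdash a:A}
\]
\[
\infer{\Gamma\vdash\kw{J}(d,e):C\,b\,e}
{\Gamma\vdash C:\Pi y{:}A.\,\Id_A(a,y)\to\Un_l & \Gamma\vdash d:C\,a\,\refl & \Gamma\vdash e:\Id_A(a,b)}
\]
\[
\infer{\Gamma\vdash\kw{K}(d,e):C\,e}
{\Gamma\vdash C:\Id_A(a,a)\to\Un_l & \Gamma\vdash d:C\,\refl & \Gamma\vdash e:\Id_A(a,a)}
\]
\caption{The typing rules of $\ML$. Each introduction and elimination
  rule also has, as further premises, the premises of the formation rule
  for the type that it introduces or eliminates.}
\label{fig:ml}
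\end{figure}

$\ML$ is intensional Martin-L\"of type theory with cumulative universes
$\Un_0,\Un_1,\ldots$. Its typing rules are in Figure~\ref{fig:ml}. We
write $A\to B$ and $A\times B$ for non-dependent products and sums. The
built-in constants are the types $\Emp,\One,\Two,\Nat:\Un_0$, together
with their usual constructors and their dependent eliminators into every
universe.

Judgmental equality $\Gamma\vdash t\equiv t':A$ is generated as follows.
It is symmetric and transitive. Each rule for typing a term has a
congruence version. Finally, $\Gamma\vdash t\equiv t':A$ holds if $t$ and
$t'$ both have type $A$ and $t\step t'$ is one of the computation rules
of~\ref{app:rules}. These include $\eta$ for functions and for pairs.

The theory is predicative. In particular, an identity type on $\Un_0$ is
formed in $\Un_1$, and there is no way of lowering it.

\subsection{Equality and extensionality}

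In this section and the next we write $a=b$ for $\Id_A(a,b)$. From
$\kw{J}$ one derives as usual that $=$ is symmetric and transitive, that
functions preserve it, and that an element of $Q\,a$ can be
\emph{transported} along $a=b$ to an element of $Q\,b$. The eliminator
$\kw{K}$ is included only to strengthen the consistency results. It is
never used in Section~\ref{sec:paradox}.

\begin{definition}
  A function $j:A\to B$ is \emph{injective} if the type
  $\Inj(j):=\Pi x\,y{:}A.\ j\,x=j\,y\to x=y$ is inhabited.
  \emph{Function extensionality} is the axiom scheme
  \[
    \Pi f\,g{:}(\Pi x{:}A.B).\ (\Pi x{:}A.\ f\,x=g\,x)\to f=g .
  \]
  \emph{Equality reflection} is the rule that infers
  $\Gamma\vdash a\equiv b:A$ from $\Gamma\vdash a:A$, $\Gamma\vdash b:A$
  and $\Gamma\vdash e:a=b$.
\end{definition}
Equality reflection implies function extensionality, by congruence for
$\lambda$ and the $\eta$-rule.

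\subsection{Data declarations}
\label{sec:data}

We take declarations in the normal form of Petersson and
Synek~\cite{PeterssonSynek89}.

\begin{definition}[Declaration]
  \label{def:decl}
  A \emph{declaration} of level $k$ consists of a closed type $\Delta$,
  lying in any universe, and closed terms
  \[
    S:\Delta\to\Un_k,\qquad
    P:\Pi\delta{:}\Delta.\ S\,\delta\to\Un_k,\qquad
    \nx:\Pi\delta{:}\Delta.\,\Pi s{:}S\,\delta.\ P\,\delta\,s\to\Delta .
  \]
  It introduces a type constructor, a term constructor and, for every
  $l$, an eliminator:
  \begin{align*}
    D&:\Delta\to\Un_k,\\
    \kw{con}&:\Pi\delta\,s.\ (\Pi p.\ D\,(\nx\,\delta\,s\,p))\to D\,\delta,\\
    \kw{ind}&:\Pi C{:}(\Pi\delta.\ D\,\delta\to\Un_l).\
      \bigl(\Pi\delta\,s\,f.\ (\Pi p.\ C\,(\nx\,\delta\,s\,p)\,(f\,p))\to
      C\,\delta\,(\kw{con}\,\delta\,s\,f)\bigr)\to\Pi\delta\,z.\ C\,\delta\,z .
  \end{align*}
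  A \emph{signature} is a finite list of declarations, each well typed
  over the preceding ones. A declaration is \emph{empty} if $S$ and $P$
  are constantly $\Emp$ and $\nx\,\delta\,s\,p$ is $\delta$. It is
  \emph{injective} if it also introduces a constant
  $\kw{inj}_D:\Inj(D)$.
\end{definition}

The type $\Delta$ collects the parameters and indices of $D$. The type
$S\,\delta$ holds the choice of a constructor and its non-recursive
arguments, including any equations constraining small indices, and
$P\,\delta\,s$ holds the positions of the recursive arguments. These two
must be small, but $\Delta$ need not be. An empty declaration corresponds
to a data type with no term constructors. Hur's $H$ is the empty
declaration of level $0$ with $\Delta=\Un_0\to\Un_0$.

A theory is \emph{consistent} if it has no closed term of type $\Emp$.

\section{The paradox}
\label{sec:paradox}

Let us recall the impredicative argument. Suppose that $i$ is an
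injection from predicates on $U$ into $U$, and let $\varphi$ be a
proposition. Define
\begin{equation}
  \label{eq:russell}
  R(x)\quad:=\quad\forall p.\ \bigl(i\,p=x\ \wedge\ p(x)\bigr)\to\varphi .
\end{equation}
Then $R(i\,R)$ is equivalent to $R(i\,R)\to\varphi$, and $\varphi$
follows as in Curry's paradox~\cite{Curry42}. The only problematic step
is to regard $R$ as one of the predicates over which $p$ ranges. We shall
choose a class of predicates for which this step can be justified.

\subsection{Equational predicates}

Throughout this subsection and the next, $U$ is an arbitrary type.

\begin{definition}
  \label{def:theta}
  The type of \emph{equational predicates} on $U$ is
  $\Pred:=(U\to U)\times(U\to U)$. For $x:U$ and $p:\Pred$ we write
  $x\in p$ for the type $\pi_1p\,x=\pi_2p\,x$. We further define
  \begin{align*}
    Z&:=(\Pred\to U)\times U,\\
    F\,z&:=\Sigma p{:}\Pred.\ (\pi_1z\,p=\pi_2z)\times(\pi_2z\in p)
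      \qquad\mbox{for }z:Z,\\
    \Theta(U)&:=\Pred\times\Sigma z{:}Z.\,(F\,z\to U).
  \end{align*}
\end{definition}

Thus $F\pair ix$ is $\Sigma p.\ (i\,p=x)\times(x\in p)$, which is the
hypothesis of~\eqref{eq:russell}. If $U:\Un_k$, then $\Theta(U):\Un_k$.

The next lemma turns an implication into an equation: two constant
functions are equal just when their values are equal provided that their
domain is inhabited.

\begin{lemma}
  \label{lm:imp}
  For $z:Z$ and $u:U$, let $c(z,u):=\pair z{\lambda h.u}$, an element of
  $\Sigma z{:}Z.\,(F\,z\to U)$. Then for all $z:Z$ and $u,v:U$:
  \begin{enumerate}
  \item $c(z,u)=c(z,v)$ implies $F\,z\to u=v$;
  \item assuming function extensionality, $F\,z\to u=v$ implies
    $c(z,u)=c(z,v)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1), consider the family over $\Sigma z{:}Z.\,(F\,z\to U)$ given by
  \[
    Q\,w:=\Pi h{:}F(\pi_1w).\ u=\pi_2w\,h .
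  \]
  The term $\lambda h.\refl$ has type $Q\,(c(z,u))$. Transporting it along
  the given equation yields an element of $Q\,(c(z,v))$, and this type is
  judgmentally equal to $F\,z\to u=v$.

  For (2), the hypothesis says that $\lambda h.u$ and $\lambda h.v$ are
  pointwise equal functions of type $F\,z\to U$. They are therefore
  equal, and we apply $\lambda g.\pair zg$ to this equation. \qed
\end{proof}

In (1) we did not pass from an equation between dependent pairs to an
equation between their second components. That step would have required
$\kw{K}$.

\subsection{Cantor's theorem}

\begin{thm}
  \label{thm:cantor}
  In $\ML$ with function extensionality, for every type $U$ there is a
  term of type
  \[
    \Pi j{:}\Theta(U)\to U.\ \ \Inj(j)\to\Pi a\,b{:}U.\ a=b .
  \]
\end{thm}
\begin{proof}
  Assume given an injective $j$ and $a,b:U$. Let
  $z_0:=\pair{\lambda p.a}{a}:Z$ and
  $p_0:=\pair{\lambda x.x}{\lambda x.x}:\Pred$. Define, in this order,
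  \[
  \begin{array}{lcll}
    i&:=&\lambda p.\ j\,\pair p{c(z_0,a)}&:\ \Pred\to U,\\[2pt]
    e&:=&\lambda x\,u.\ j\,\pair{p_0}{c(\pair ix,u)}&:\ U\to U\to U,\\[2pt]
    R&:=&\pair{\lambda x.\,e\,x\,a}{\ \lambda x.\,e\,x\,b}&:\ \Pred,\\[2pt]
    r&:=&i\,R&:\ U .
  \end{array}
  \]
  We establish three facts.
  \begin{description}
  \item[(a)] \emph{The function $i$ is injective.} If $i\,p=i\,q$, then
    $\pair p{c(z_0,a)}=\pair q{c(z_0,a)}$ because $j$ is injective.
    Applying $\pi_1$ gives $p=q$.

  \item[(b)] \emph{The type $r\in R$ is logically equivalent to
      $F\pair ir\to a=b$.} By definition, $r\in R$ is the equation
    \[
      j\,\pair{p_0}{c(\pair ir,a)}=j\,\pair{p_0}{c(\pair ir,b)} .
    \]
    It implies $c(\pair ir,a)=c(\pair ir,b)$, by injectivity of $j$
    followed by $\pi_2$. It also follows from that equation, by applying
    $\lambda w.\,j\pair{p_0}w$. Now use Lemma~\ref{lm:imp}.

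  \item[(c)] \emph{The type $r\in R$ is logically equivalent to
      $F\pair ir$.} Given $h:r\in R$, the triple
    $\pair R{\pair\refl h}$ has type $F\pair ir$. Conversely, an element
    of $F\pair ir$ consists of some $p$ with $i\,p=i\,R$ and $r\in p$.
    By (a) we have $p=R$, and transport gives $r\in R$.
  \end{description}
  Suppose that $r\in R$. Then (c) gives $F\pair ir$, and (b) then gives
  $a=b$. We have thus constructed a term $d:r\in R\to a=b$. Composing $d$
  with (c) gives $F\pair ir\to a=b$, so $r\in R$ holds by (b). Applying
  $d$ to this proof gives $a=b$. \qed
\end{proof}

The proof uses only $\Pi$-types, $\Sigma$-types and identity types with
$\kw{J}$. If $\kw{J}$ is stated for arbitrary families of types, it needs
no universe.

\subsection{Consequences}

\begin{thm}
  \label{thm:inconsistent}
  Let $D$ be the empty injective declaration of level $0$ with parameter
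  type $\Delta=\Theta(\Un_0)$. Then $\ML$ with $D$ and function
  extensionality is inconsistent.
\end{thm}
\begin{proof}
  The type $\Theta(\Un_0)$ is closed and lies in $\Un_1$, so the
  declaration is legal. Apply Theorem~\ref{thm:cantor} with $U:=\Un_0$,
  $j:=D$, $a:=\One$ and $b:=\Emp$. We obtain $\One=\Emp$. Transporting the
  element of $\One$ along this equation gives a closed term of type
  $\Emp$. \qed
\end{proof}

\begin{remark}[How much extensionality is used]
  \label{rem:weak}
  Function extensionality is applied once, to two functions with domain
  $F\pair ir$. In Theorem~\ref{thm:inconsistent} we have at that point a
  map $F\pair ir\to\One=\Emp$, and hence a map $F\pair ir\to\Emp$. It is
  therefore enough to assume that functions on an empty domain are equal:
  \[
    \Pi A{:}\Un_1.\ (A\to\Emp)\to\Pi f\,g{:}A\to\Un_0.\ f=g .
  \]
  This principle follows, for instance, from the $\eta$-rule for the
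  empty type, which makes any two terms of a type judgmentally equal in a
  context where $\Emp$ is inhabited. So that rule too is incompatible
  with injective type constructors.
\end{remark}

For the categorical reading we use the following result of
Seely~\cite{Seely84}, with the treatment of coherence due to
Hofmann~\cite{Hofmann95}. Every locally cartesian closed category $\Cscr$
gives a model of type theory with $\Pi$-types, $\Sigma$-types and identity
types satisfying equality reflection. In this model the closed types and
the functions between them are, up to equivalence, the objects and
morphisms of $\Cscr$, and identity types are equalizers. Call an object
\emph{universal} if every object admits a monomorphism into it. The
monomorphisms need not split, and no uniformity is required of them.

\begin{corollary}
  \label{cor:lccc}
  Let $U$ be an object of a locally cartesian closed category $\Cscr$. If
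  there is a monomorphism $\Theta(U)\to U$, then $U$ is subterminal.
  Consequently, if $\Cscr$ has a universal object, then $\Cscr$ is a
  preorder.
\end{corollary}
\begin{proof}
  Let $j:\Theta(U)\to U$ be monic. The two projections from its kernel
  pair coincide, so $\Inj(j)$ is inhabited in the model. Function
  extensionality holds there. By Theorem~\ref{thm:cantor}, the two
  projections $U\times U\to U$ are equal, that is, $U$ is subterminal. If
  $U$ is universal, such a $j$ exists, and every object is a subobject of
  a subterminal object. Hence any two parallel morphisms are equal. \qed
\end{proof}

The conclusion cannot be improved, since every Heyting algebra is locally
cartesian closed and its top element is universal.

\begin{remark}[Generic morphisms]
  \label{rem:generic}
  A morphism $g:E\to G$ is \emph{generic} if every morphism is a pullback
  of it. Then each $X\to1$ is the pullback of $g$ along some $1\to G$.
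  The latter is monic, so $X$ is a subobject of $E$, and $E$ is
  universal. By Corollary~\ref{cor:lccc} the category is a preorder. There
  is then only one morphism $1\to G$, so all objects are isomorphic. This
  recovers the degeneracy theorem of Pitts and
  Taylor~\cite{PittsTaylor89}.
\end{remark}

\section{Consistency of injective constructors}
\label{sec:models}

We now show that Theorem~\ref{thm:inconsistent} fails if function
extensionality is dropped, and also if $D$ is replaced by Hur's $H$.
Set-theoretic models with full function spaces cannot show this, for
reasons of cardinality. We use instead the familiar interpretations in
which a type is an untyped code, and a universe is an inductively
generated collection of
codes~\cite{Aczel77,Smith84,Beeson82,Allen87,Harper92}.

The obstacle is that $H\,f$ must belong to $\Un_0$ whenever $f$ maps
$\Un_0$ to $\Un_0$. This condition refers negatively to the universe under
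construction, so it cannot be a clause of an inductive definition. We
avoid it by admitting the code of $H\,f$ for \emph{every} untyped $f$. In
Section~\ref{sec:int} equality is identity of codes, and injectivity is
then immediate. In Section~\ref{sec:ext} the codes of $H\,f$ and $H\,g$
must be identified exactly when $f$ and $g$ are extensionally equal. We
obtain that equality as a fixed point, after the set of codes has been
determined. The metatheory is ordinary set theory.

\subsection{Codes}
\label{sec:codes}

Let $\Lambda$ be the set of possibly open untyped $\lambda$-terms with
pairs and projections, modulo the congruence generated by $\beta$, $\eta$,
$\pi_i\pair{t_1}{t_2}=t_i$ and $\pair{\pi_1t}{\pi_2t}=t$. From now on $=$
denotes equality in $\Lambda$ or in the metatheory. This congruence is
conservative over $\beta\eta$-conversion of pure
$\lambda$-terms~\cite{Stovring06}, so the Church numerals
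$\bar0,\bar1,\ldots$ are distinct elements of $\Lambda$. Put
$\bullet:=\lambda x.x$.

Fix a signature with type constructors $D_0,D_1,\ldots$, and define
\[
\begin{array}{lll}
  \code{u}_i:=\pair{\bar0}{\bar\imath},&
  \code{b}_n:=\pair{\bar1}{\bar n}\quad(n\le3),&
  \code{pi}(a,b):=\pair{\bar2}{\pair ab},\\[3pt]
  \code{sg}(a,b):=\pair{\bar3}{\pair ab},\quad&
  \code{id}(a,x,y):=\pair{\bar4}{\pair a{\pair xy}},\quad&
  \code{d}_m(d):=\pair{\overline{5+m}}{d}.
\end{array}
\]
By applying projections we see that elements of different forms are
distinct, and that each determines its arguments.

\begin{definition}[Erasure]
  \label{def:erase}
  The \emph{erasure} $|t|\in\Lambda$ of a term $t$ commutes with
  variables, abstraction, application, pairs and projections, and
  satisfies
  \[
  \begin{array}{lll}
    |\Un_i|=\code{u}_i,&
    |\Pi x{:}A.B|=\code{pi}(|A|,\lambda x.|B|),&
    |\Sigma x{:}A.B|=\code{sg}(|A|,\lambda x.|B|),\\[3pt]
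    |\refl|=\bullet,&
    |\Id_A(a,b)|=\code{id}(|A|,|a|,|b|),\quad&
    |\kw{J}(d,e)|=|\kw{K}(d,e)|=|d|,\\[3pt]
    |D_m|=\lambda d.\,\code{d}_m(d),\quad&
    |\kw{con}|=\lambda d\,s\,f.\pair sf,&
    |\kw{inj}_{D_m}|=\lambda d\,d'e.\,\bullet .
  \end{array}
  \]
  The types $\Emp,\One,\Two,\Nat$ are erased to
  $\code{b}_0,\ldots,\code{b}_3$. The remaining constants are treated
  in~\ref{app:rules}.
\end{definition}

We write $X_0,\ldots,X_3$ for the sets of erasures of the closed
constructor terms of $\Emp,\One,\Two,\Nat$ respectively. In particular
$X_0=\emptyset$.

\begin{lemma}
  \label{lm:erase}
  Erasure commutes with substitution, and $t\step t'$ implies $|t|=|t'|$.
  Hence $|t|=|t'|$ whenever $\Gamma\vdash t\equiv t':A$ is derivable
  without equality reflection.
\end{lemma}
\begin{proof}
  The first claim is an induction on terms, and the second is checked
  in~\ref{app:rules}. The last follows by induction on the derivation,
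  because equality in $\Lambda$ is a congruence. \qed
\end{proof}

\subsection{The intensional model}
\label{sec:int}

\begin{definition}
  \label{def:T}
  By recursion on $k$, let $\Tscr_k$ be the least relation between
  elements and subsets of $\Lambda$ that is closed under the following
  clauses.
  \begin{description}
  \item[T1] $(\code{b}_n,X_n)\in\Tscr_k$ for $n\le3$, and
    $(\code{u}_i,\dom\,\Tscr_i)\in\Tscr_k$ for $i<k$.
  \item[T2] If $(a,X)\in\Tscr_k$ and $(b\,x,Y_x)\in\Tscr_k$ for every
    $x\in X$, then $\Tscr_k$ contains
    \[
      \bigl(\code{pi}(a,b),\ \{f\mid\forall x\in X.\ f\,x\in Y_x\}\bigr)
      \quad\mbox{and}\quad
      \bigl(\code{sg}(a,b),\ \{\pair xy\mid x\in X,\ y\in Y_x\}\bigr).
    \]
  \item[T3] If $(a,X)\in\Tscr_k$ and $x,y\in X$, then $\Tscr_k$ relates
    $\code{id}(a,x,y)$ to $\{\bullet\}$ if $x=y$, and to $\emptyset$
    otherwise.
  \item[T4] Let $S,P,\nx$ be the data of the declaration of $D_m$, and
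    let $V\subseteq\Lambda$. Suppose that
    \begin{itemize}
    \item $(|S|\,d,A_d)\in\Tscr_k$ for all $d\in V$,
    \item $(|P|\,d\,s,B_{d,s})\in\Tscr_k$ for all $d\in V$ and
      $s\in A_d$,
    \item $|\nx|\,d\,s\,p\in V$ for all $d\in V$, $s\in A_d$ and
      $p\in B_{d,s}$.
    \end{itemize}
    Let $(W_d)_{d\in V}$ be the least family of sets such that
    $\pair sf\in W_d$ whenever $s\in A_d$ and
    $f\,p\in W_{|\nx|\,d\,s\,p}$ for all $p\in B_{d,s}$. Then
    $(\code{d}_m(d),W_d)\in\Tscr_k$ for every $d\in V$.
  \end{description}
\end{definition}

Every clause uses $\Tscr_k$ only positively, so the least relation exists.
Note that \textbf{T4} does not mention the parameter type $\Delta$. It
asks only that the unfolding of the declaration at $d$ consist of codes of
level $k$.

\begin{lemma}
  \label{lm:functional}
  We have $\Tscr_k\subseteq\Tscr_{k+1}$, and $\bigcup_k\Tscr_k$ is the
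  graph of a partial function.
\end{lemma}
\begin{proof}
  The inclusion holds because $\Tscr_{k+1}$ is closed under the clauses
  that define $\Tscr_k$. For the second claim we show, by induction on the
  generation of $(c,X)\in\Tscr_k$, that $(c,X')\in\Tscr_l$ implies
  $X=X'$. The element $c$ determines the clause by which both pairs were
  obtained, and the arguments of the code. Case \textbf{T1} is immediate.
  For \textbf{T2} and \textbf{T3}, apply the induction hypothesis first to
  $a$ and then, in \textbf{T2}, to each $b\,x$.

  For \textbf{T4}, let $c=\code{d}_m(d)$, and let the two instances of the
  clause use $V,A,B,W$ and $V',A',B',W'$. Then $d\in V\cap V'$. For each
  $e\in V\cap V'$ the induction hypothesis gives $A_e=A'_e$, and then
  $B_{e,s}=B'_{e,s}$ for $s\in A_e$. It follows that
  $|\nx|\,e\,s\,p\in V\cap V'$ for $s\in A_e$ and $p\in B_{e,s}$. An
  induction on the generation of $W$ now shows $W_e\subseteq W'_e$ for all
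  $e\in V\cap V'$, and the converse inclusion is symmetric. \qed
\end{proof}

We call the elements of $\bigcup_k\dom\,\Tscr_k$ \emph{codes}, and write
$\El(c)$ for the set related to a code $c$. Since a code determines the
clause that produced it, the clauses can be inverted. For example, if
$\code{pi}(a,b)$ is a code, then so are $a$ and $b\,x$ for $x\in\El(a)$,
and $\El(\code{pi}(a,b))$ is the set given in \textbf{T2}.

A substitution $\gamma$ from variables to $\Lambda$ \emph{satisfies}
$\Gamma$ if, for each $x{:}A$ in $\Gamma$, the element $|A|\gamma$ is a
code and $\gamma(x)\in\El(|A|\gamma)$.

\begin{lemma}[Soundness]
  \label{lm:sound-int}
  Let $\Gamma\vdash t:A$ be derivable in $\ML$ over a signature whose
  declarations may all be injective. If $\gamma$ satisfies $\Gamma$, then
  $|A|\gamma$ is a code and $|t|\gamma\in\El(|A|\gamma)$.
\end{lemma}
The proof is in~\ref{app:sound}.

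\begin{thm}
  \label{thm:int}
  $\ML$ is consistent over every signature, even if all its declarations
  are injective.
\end{thm}
\begin{proof}
  By Lemma~\ref{lm:sound-int}, a closed term of type $\Emp$ would give an
  element of $\El(\code{b}_0)=\emptyset$. \qed
\end{proof}

The principle of Remark~\ref{rem:weak} fails in this model, as it must.
Every element of $\Lambda$ belongs to $\El(|\Emp\to\Un_0|)$, and distinct
elements are not identified.

\subsection{The extensional model}
\label{sec:ext}

In this subsection the signature consists of Hur's declaration $H$ alone,
and we write $\code{h}(f)$ for $\code{d}_0(f)$. Types are now interpreted
as partial equivalence relations (PERs) on $\Lambda$. A \emph{family} over
a PER $R$ assigns a PER $Q_x$ to each $x\in\dom\,R$, in such a way that
$x\mathrel Ry$ implies $Q_x=Q_y$. It determines the PERs
\begin{align*}
  \Pi(R,Q)&:=\{(f,g)\mid(f\,x,g\,y)\in Q_x\mbox{ whenever }x\mathrel Ry\},\\
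  \Sigma(R,Q)&:=\{(\pair xu,\pair yv)\mid x\mathrel Ry\mbox{ and }(u,v)\in Q_x\}.
\end{align*}

\begin{definition}
  \label{def:S}
  Given PERs $E_i$ for $i<k$, let $\Sscr_k$ be the least relation between
  elements of $\Lambda$ and PERs that is closed under the following
  clauses.
  \begin{description}
  \item[S1] $\Sscr_k$ relates $\code{b}_n$ to the identity relation on
    $X_n$, and $\code{u}_i$ to $E_i$ for $i<k$.
  \item[S2] If $(a,R)\in\Sscr_k$, and $Q$ is a family over $R$ with
    $(b\,x,Q_x)\in\Sscr_k$ for all $x\in\dom\,R$, then $\Sscr_k$ contains
    $(\code{pi}(a,b),\Pi(R,Q))$ and $(\code{sg}(a,b),\Sigma(R,Q))$.
  \item[S3] If $(a,R)\in\Sscr_k$ and $x,y\in\dom\,R$, then $\Sscr_k$
    relates $\code{id}(a,x,y)$ to $\{(\bullet,\bullet)\}$ if
    $x\mathrel Ry$, and to $\emptyset$ otherwise.
  \item[S4] $(\code{h}(f),\emptyset)\in\Sscr_k$ for every $f\in\Lambda$.
  \end{description}
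\end{definition}

Exactly as in Lemma~\ref{lm:functional}, these relations increase with $k$
and are functional. We now use \emph{code} and $\El$ with reference to
them. For $k\ge1$ we put
\[
  E_k:=\{(c,c')\mid c,c'\in\dom\,\Sscr_k\mbox{ and }\El(c)=\El(c')\}.
\]
It remains to choose $E_0$. The same definition would identify all the
codes $\code{h}(f)$, so we need a finer relation. What makes a choice
possible is that $\Sscr_0$ does not depend on $E_0$: clause \textbf{S2}
requires a family of codes to respect $\El$, but does not require it to
respect $E_0$.

\begin{lemma}
  \label{lm:E0}
  There is an equivalence relation $E_0$ on $C:=\dom\,\Sscr_0$ with the
  following properties.
  \begin{enumerate}
  \item If $c\mathrel{E_0}c'$, then $\El(c)=\El(c')$.
  \item If $c,c'\in C$ satisfy $\El(c)=\El(c')$ and neither has the form
    $\code{h}(f)$, then $c\mathrel{E_0}c'$.
  \item Let $R$ be the PER $\Pi(E_0,Q)$, where $Q$ is constantly $E_0$.
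    For $f,g\in\dom\,R$, we have $\code{h}(f)\mathrel{E_0}\code{h}(g)$ if
    and only if $f\mathrel Rg$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For an equivalence relation $E$ on $C$, let $\Phi(E)$ relate
  $c,c'\in C$ if one of the following holds:
  \begin{itemize}
  \item neither has the form $\code{h}(f)$, and $\El(c)=\El(c')$;
  \item $c=\code{h}(f)$ and $c'=\code{h}(g)$, where either $f=g$, or
    $(f\,x,g\,x)\in E$ for all $x\in C$.
  \end{itemize}
  This relation is reflexive on $C$, and it is symmetric and transitive
  because $E$ is. The operator $\Phi$ is monotone, since the set $C$ over
  which $x$ ranges is fixed. The equivalence relations on $C$ form a
  complete lattice, so by the Knaster--Tarski theorem $\Phi$ has a fixed
  point $E_0$.

  Properties (1) and (2) follow from $E_0=\Phi(E_0)$ and
  $\El(\code{h}(f))=\emptyset$. For (3), suppose first that
  $f\mathrel Rg$. As $E_0$ is reflexive on $C$, we have
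  $f\,x\mathrel{E_0}g\,x$ for all $x\in C$, and hence
  $\code{h}(f)\mathrel{E_0}\code{h}(g)$. Conversely, suppose that
  $\code{h}(f)\mathrel{E_0}\code{h}(g)$. If $f=g$, then $f\mathrel Rg$
  because $f\in\dom\,R$. Otherwise $f\,x\mathrel{E_0}g\,x$ for all
  $x\in C$. Given $x\mathrel{E_0}y$, we also have
  $g\,x\mathrel{E_0}g\,y$ because $g\in\dom\,R$. Therefore
  $f\,x\mathrel{E_0}g\,y$, which shows that $f\mathrel Rg$. \qed
\end{proof}

We fix such an $E_0$, which determines all the $\Sscr_k$ and $E_k$. Write
$\gamma\sim_\Gamma\gamma'$ if, for each $x{:}A$ in $\Gamma$, the elements
$|A|\gamma$ and $|A|\gamma'$ are codes of the same PER and this PER
relates $\gamma(x)$ to $\gamma'(x)$. The relation $\sim_\Gamma$ is
symmetric and transitive.

\begin{lemma}[Soundness]
  \label{lm:sound-ext}
  Let $\Gamma\vdash t\equiv t':A$ be derivable in $\ML$ with equality
  reflection and the injective declaration $H$, or let $\Gamma\vdash t:A$
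  be derivable there and $t'$ be $t$. If $\gamma\sim_\Gamma\gamma'$, then
  $|A|\gamma$ and $|A|\gamma'$ are codes of the same PER, and this PER
  relates $|t|\gamma$ to $|t'|\gamma'$.
\end{lemma}
Again the proof is in~\ref{app:sound}.

\begin{thm}
  \label{thm:ext}
  $\ML$ with equality reflection and the injective declaration
  $H:(\Un_0\to\Un_0)\to\Un_0$ is consistent. In particular, injectivity of
  $H$ is consistent with function extensionality.
\end{thm}
\begin{proof}
  The PER $\El(\code{b}_0)$ is empty, so Lemma~\ref{lm:sound-ext} excludes
  a closed term of type $\Emp$. \qed
\end{proof}

\begin{remark}[Comparison of the two constructors]
  Lemma~\ref{lm:E0} works because two parameters of $H$ are compared by
  testing them on a set that does not depend on $E_0$. A parameter in
  $\Theta(\Un_0)$ contains a function whose domain $F\,z$ is specified by
  equations in $\Un_0$. Enlarging $E_0$ enlarges that domain and so makes
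  the comparison harder to pass. The corresponding operator is not
  monotone, and Theorem~\ref{thm:inconsistent} shows that no other
  construction can succeed.
\end{remark}

\section{Related work and conclusions}
\label{sec:related}

The closest work is the discussion that followed Hur's
message~\cite{Hur10a}. The diagonal argument of
Theorem~\ref{thm:cantor} is in outline that of Miquel~\cite{Hur10b}, and
our contribution is to supply, predicatively, a class of predicates to
which it applies. Coquand~\cite{Coquand10} pointed out in the same
discussion that the proof of injectivity by unification appears to go
beyond the elimination rule for identity types. Later treatments of
dependent unification deliberately leave the principle
out~\cite{Cockx16}. The conflicts known to us involve the excluded
middle, impredicativity or univalence. Theorem~\ref{thm:inconsistent}
extends the conflict to every setting with extensional functions. This
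includes extensional type theory, and intensional type theory with
propositional truncations that compute judgmentally, since these imply
function extensionality~\cite{Kraus17}.

Defining universal quantification as an equation between functions goes
back to Henkin~\cite{Henkin63}. In his setting there is a type of truth
values, and the equation is again a term of that type. We have no such
type. Its place is taken by pairs of elements of $U$, and the injection
$j$ brings an equation between functions back to an equation in $U$.

Russell's paradox has been derived in type theories with equality types
by Pitts and Taylor~\cite{PittsTaylor89} and, recently, with
uniqueness of identity proofs by Qu~\cite{Qu26}. Both assume a type that
names all types, and Russell's predicate takes its values in that type.
Our hypothesis provides no decoding of elements as types.
Remark~\ref{rem:generic} shows that it is implied by the existence of a
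generic morphism, and Heyting algebras show that it is strictly weaker.
Function extensionality is also known to conflict with Church's thesis in
the presence of choice~\cite{Troelstra77}. That argument uses the
decidability of equality on the natural numbers together with recursion
theory, whereas Theorem~\ref{thm:cantor} assumes nothing about $U$.

The methods of Section~\ref{sec:models} are standard. The intensional
model follows the type-free interpretations of Aczel~\cite{Aczel77} and
Smith~\cite{Smith84}, and Theorem~\ref{thm:int} may well have been
anticipated by experts, although we know of no written proof. The
extensional model follows Beeson~\cite{Beeson82}, Allen~\cite{Allen87} and
Harper~\cite{Harper92}, except for the equality on $\Un_0$ constructed in
Lemma~\ref{lm:E0}. Bauer's injection of Baire space into the natural
numbers~\cite{Bauer15} is an earlier example of an extensional function
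space embedding into its domain. It uses infinite time Turing machines to
compute canonical realizers. We instead adjust the equality of the
codomain.

\medskip

We have shown that injective type constructors are consistent with
predicative intensional type theory, and become inconsistent when
function extensionality is added, although Hur's original constructor
remains harmless. The inconsistency carries over to any language that
contains the small fragment used in Section~\ref{sec:paradox}. The
consistency results concern $\ML$, and we make no claim about the whole of
Agda. For example, Lemma~\ref{lm:erase} does not cover the type-directed
$\eta$-rule for the unit type.

It remains to classify the parameter types for which injectivity is
compatible with extensionality. The type $\Un_0\to\Un_0$ is one, and
$\Theta(\Un_0)$ is not. We do not know whether all the simple types built
from $\Un_0$ and $\to$ are.

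\appendix

\section{Built-in constants and computation rules}
\label{app:rules}

The constructors of the built-in types, with their erasures, are
\[
\begin{array}{ll@{\qquad}ll}
  \star:\One&|\star|=\bullet&&\\
  \kw{tt}:\Two&|\kw{tt}|=\lambda x\,y.x&
  \kw{ff}:\Two&|\kw{ff}|=\lambda x\,y.y\\
  \kw{zero}:\Nat&|\kw{zero}|=\lambda z\,s.z&
  \kw{suc}:\Nat\to\Nat&|\kw{suc}|=\lambda n\,z\,s.\,s\,n .
\end{array}
\]
For every level $l$ there are eliminators
\begin{align*}
  \kw{abort}&:\Pi C{:}\Emp\to\Un_l.\ \Pi z.\ C\,z,\\
  \kw{unit}&:\Pi C{:}\One\to\Un_l.\ C\,{\star}\to\Pi z.\ C\,z,\\
  \kw{if}&:\Pi C{:}\Two\to\Un_l.\ C\,\kw{tt}\to C\,\kw{ff}\to\Pi z.\ C\,z,\\
  \kw{rec}&:\Pi C{:}\Nat\to\Un_l.\ C\,\kw{zero}\to
    (\Pi n.\ C\,n\to C\,(\kw{suc}\,n))\to\Pi z.\ C\,z .
\end{align*}
The computation rules are as follows, where $x$ is not free in $f$ in the
$\eta$-rule.
\[
\begin{array}{l@{\qquad\qquad}l}
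  (\lambda x.t)\,a\step t[a/x]&\lambda x.f\,x\step f\\
  \pi_i\pair{t_1}{t_2}\step t_i&\pair{\pi_1z}{\pi_2z}\step z\\
  \kw{J}(d,\refl)\step d&\kw{K}(d,\refl)\step d\\
  \kw{unit}\,C\,a\,{\star}\step a&\kw{inj}_D\,\delta\,\delta\,\refl\step\refl\\
  \kw{if}\,C\,a\,b\,\kw{tt}\step a&\kw{if}\,C\,a\,b\,\kw{ff}\step b\\
  \kw{rec}\,C\,a\,g\,\kw{zero}\step a&
  \kw{rec}\,C\,a\,g\,(\kw{suc}\,n)\step g\,n\,(\kw{rec}\,C\,a\,g\,n)\\[3pt]
  \multicolumn{2}{l}{
  \kw{ind}\,C\,g\,\delta\,(\kw{con}\,\delta\,s\,f)\step
  g\,\delta\,s\,f\,(\lambda p.\ \kw{ind}\,C\,g\,(\nx\,\delta\,s\,p)\,(f\,p))}
\end{array}
\]
Let $Y$ be an untyped fixed point combinator. The eliminators are erased
as follows.
\begin{align*}
  |\kw{abort}|&=\lambda C\,z.\,z,\qquad
  |\kw{unit}|=\lambda C\,a\,z.\,a,\qquad
  |\kw{if}|=\lambda C\,a\,b\,z.\ z\,a\,b,\\
  |\kw{rec}|&=\lambda C\,a\,g.\ Y\bigl(\lambda h\,z.\ z\,a\,(\lambda n.\ g\,n\,(h\,n))\bigr),\\
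  |\kw{ind}|&=\lambda C\,g.\ Y\bigl(\lambda h\,d\,z.\ g\,d\,(\pi_1z)\,(\pi_2z)\,
    (\lambda p.\ h\,(|\nx|\,d\,(\pi_1z)\,p)\,(\pi_2z\,p))\bigr).
\end{align*}
The first four computation rules are equations of $\Lambda$. For the
others, the two sides have equal erasures by $\beta$-conversion and the
projection equations, together with one use of $Y\,G=G\,(Y\,G)$ in the
cases of $\kw{rec}$ and $\kw{ind}$. This completes the proof of
Lemma~\ref{lm:erase}.

\section{Proofs for Section~\ref{sec:models}}
\label{app:sound}

In both proofs we write $t\gamma$ for $|t|\gamma$, and $(\gamma,u)$ for
$\gamma$ updated so that it sends the bound variable $x$ to $u$.

\begin{lemmacp}{lm:sound-int}
  Let $\Gamma\vdash t:A$ be derivable in $\ML$ over a signature whose
  declarations may all be injective. If $\gamma$ satisfies $\Gamma$, then
  $A\gamma$ is a code and $t\gamma\in\El(A\gamma)$.
\end{lemmacp}
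\begin{proof}
  The model is fixed for the whole signature. We argue by induction on the
  length of the initial segment of the signature that the derivation uses,
  with a subsidiary induction on the derivation.
  \begin{itemize}
  \item \emph{Variables, conversion and universes.} The variable case is
    the assumption on $\gamma$. Conversion holds because $|A|=|B|$ by
    Lemma~\ref{lm:erase}. The two universe rules hold because
    $\El(\code{u}_i)=\dom\,\Tscr_i$, $\code{u}_i\in\dom\,\Tscr_{i+1}$ and
    $\Tscr_i\subseteq\Tscr_{i+1}$.

  \item \emph{Formation rules.} For $\Pi$ and $\Sigma$, the induction
    hypothesis gives $A\gamma\in\dom\,\Tscr_i$. For $u\in\El(A\gamma)$ the
    substitution $(\gamma,u)$ satisfies $\Gamma,x{:}A$, so
    $B(\gamma,u)\in\dom\,\Tscr_i$. Clause \textbf{T2} applies. For $\Id$
    we use \textbf{T3}.

  \item \emph{Functions and pairs.} By the formation premises and the
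    previous case, $\El((\Pi x{:}A.B)\gamma)$ consists of the $f$ such
    that $f\,u\in\El(B(\gamma,u))$ for all $u\in\El(A\gamma)$. Since
    $(\lambda x.t)\gamma\,u=t(\gamma,u)$ and
    $B[a/x]\gamma=B(\gamma,a\gamma)$, the rules for abstraction and
    application follow. The rules for pairs follow in the same way from
    the second set in \textbf{T2}.

  \item \emph{Identity types.} The rule for $\refl$ is immediate from
    \textbf{T3}. For $\kw{J}$, the premise for $e$ gives
    $a\gamma=b\gamma$ and $e\gamma=\bullet$. Hence
    $(C\,b\,e)\gamma=(C\,a\,\refl)\gamma$, and $\kw{J}(d,e)\gamma=d\gamma$
    lies in the required set. The case of $\kw{K}$ is the same.

  \item \emph{Built-in constants.} The type of any constant is a code, by
    the premise of the rule for constants, so we can invert \textbf{T2}
    and check the constant on arguments. The built-in types and their
    constructors are covered by \textbf{T1}. An eliminator is checked by
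    cases on its last argument in $X_0$, $X_1$ or $X_2$, or by induction
    on it in $X_3$, using the computation rules.

  \item \emph{Declared constants.} Consider the declaration of $D_m$, of
    level $k$, and put $V:=\El(|\Delta|)$. The terms $\Delta,S,P,\nx$ are
    typed over a shorter segment of the signature. By the outer induction
    hypothesis, $V$ is defined and satisfies the three conditions of
    \textbf{T4} at level $k$. Thus, for $d\in V$, the element
    $\code{d}_m(d)$ lies in $\dom\,\Tscr_k$ and $\El(\code{d}_m(d))=W_d$.
    This is the claim for $D_m$. The claim for $\kw{con}$ is the closure
    condition that defines $W$.

    For $\kw{ind}$, let $C$ and $g$ lie in the sets interpreting its first
    two arguments, and put $h:=|\kw{ind}|\,C\,g$. We show that
    $h\,d\,z\in\El(C\,d\,z)$ by induction on the generation of
    $z=\pair sf\in W_d$. Write $d_p$ for $|\nx|\,d\,s\,p$. The induction
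    hypothesis gives $h\,d_p\,(f\,p)\in\El(C\,d_p\,(f\,p))$ for all
    $p\in B_{d,s}$. By the assumption on $g$, the element
    $h\,d\,z=g\,d\,s\,f\,(\lambda p.\,h\,d_p\,(f\,p))$ lies in
    $\El(C\,d\,z)$.

    For $\kw{inj}_{D_m}$, let $d,d'\in V$, and suppose that
    $\El(\code{id}(\code{u}_k,\code{d}_m(d),\code{d}_m(d')))$ is
    non-empty. Then $\code{d}_m(d)=\code{d}_m(d')$, and applying $\pi_2$
    gives $d=d'$. Hence $\bullet\in\El(\code{id}(|\Delta|,d,d'))$. \qed
  \end{itemize}
\end{proof}

\begin{lemmacp}{lm:sound-ext}
  Let $\Gamma\vdash t\equiv t':A$ be derivable in $\ML$ with equality
  reflection and the injective declaration $H$, or let $\Gamma\vdash t:A$
  be derivable there and $t'$ be $t$. If $\gamma\sim_\Gamma\gamma'$, then
  $A\gamma$ and $A\gamma'$ are codes of the same PER, and this PER relates
  $t\gamma$ to $t'\gamma'$.
\end{lemmacp}
\begin{proof}
  By induction on the derivation. A typing rule and its congruence version
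  are treated together, with primes marking the right-hand sides. We use
  repeatedly that $\gamma\sim_\Gamma\gamma'$ implies
  $\gamma\sim_\Gamma\gamma$ and $\gamma'\sim_\Gamma\gamma$. We also use
  two facts that hold for every $i$, by Lemma~\ref{lm:E0} if $i=0$ and by
  definition otherwise. First, $E_i$-related elements are codes in
  $\dom\,\Sscr_i$ of the same PER. Second, the converse holds for codes
  not of the form $\code{h}(f)$.
  \begin{itemize}
  \item \emph{Variables, conversion and universes.} The variable case is
    the definition of $\sim_\Gamma$. Conversion follows from the first
    fact. The universe rules hold because
    $\code{u}_i\in\dom\,\Sscr_{i+1}$ and $E_i\subseteq E_{i+1}$.

  \item \emph{Symmetry, transitivity and computation.} For symmetry, apply
    the induction hypothesis to $\gamma'\sim_\Gamma\gamma$. For
    transitivity, apply it to $\gamma\sim_\Gamma\gamma$ in the first
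    premise and to $\gamma\sim_\Gamma\gamma'$ in the second. If
    $t\step t'$, then $|t|=|t'|$, and we apply it to the typing of $t$.

  \item \emph{Formation rules.} For $\Pi$ and $\Sigma$, the codes
    $A\gamma$ and $A'\gamma'$ lie in $\dom\,\Sscr_i$ and have the same PER
    $R$. If $u\mathrel Rv$, then $(\gamma,u)$ and $(\gamma',v)$ are
    related for $\Gamma,x{:}A$, so $B(\gamma,u)\mathrel{E_i}B'(\gamma',v)$.
    Applying this to the pairs $(u,u)$, $(u,v)$ and $(v,v)$ shows that
    $Q_u:=\El(B(\gamma,u))=\El(B'(\gamma',u))$ is a family over $R$. By
    \textbf{S2}, the two compound codes lie in $\dom\,\Sscr_i$ and have
    the same PER, and the second fact applies. For $\Id$ we have
    $a\gamma\mathrel Ra'\gamma'$ and $b\gamma\mathrel Rb'\gamma'$. Hence
    $a\gamma\mathrel Rb\gamma$ if and only if
    $a'\gamma'\mathrel Rb'\gamma'$, and we conclude by \textbf{S3}.

  \item \emph{Functions and pairs.} Take $R$ and $Q$ as in the previous
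    case, using the formation premises. For abstraction, $u\mathrel Rv$
    gives $(t(\gamma,u),t'(\gamma',v))\in Q_u$, so the two abstractions
    are related by $\Pi(R,Q)$. For application, we have
    $a\gamma\mathrel Ra'\gamma'$ and hence
    $(f\gamma\,a\gamma,\ f'\gamma'\,a'\gamma')\in Q_{a\gamma}$. Since
    also $a\gamma\mathrel Ra\gamma'$, this is the PER of both
    $B[a/x]\gamma$ and $B[a/x]\gamma'$. Pairs and projections are read off
    in the same way from the definition of $\Sigma(R,Q)$.

  \item \emph{Identity types.} The rule for $\refl$ follows from
    \textbf{S3}. For $\kw{J}$, the premises show that $a\gamma$,
    $b\gamma$ and $b\gamma'$ are related in $\El(A\gamma)$, and that
    $e\gamma=e\gamma'=\bullet$. By the premise for $C$, the codes
    $(C\,a\,\refl)\gamma$, $(C\,b\,e)\gamma$ and $(C\,b\,e)\gamma'$ are
    $E_l$-related. They therefore have the same PER, and it relates
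    $d\gamma$ to $d'\gamma'$. The case of $\kw{K}$ is the same. For
    equality reflection, the premise for $e$ shows that $\El(A\gamma)$
    relates $a\gamma$ to $b\gamma$, and the premise for $b$ shows that it
    relates $b\gamma$ to $b\gamma'$.

  \item \emph{Built-in constants.} These are checked as in the previous
    proof, on pairs of related arguments. The last arguments of an
    eliminator are equal, because the PERs of the built-in types are
    identity relations.

  \item \emph{The constants of $H$.} Let $R$ be the PER of
    $\Un_0\to\Un_0$, as in Lemma~\ref{lm:E0}(3). If $f\mathrel Rg$, that
    lemma gives $\code{h}(f)\mathrel{E_0}\code{h}(g)$, which is the claim
    for $H$. The claims for $\kw{con}$ and $\kw{ind}$ hold vacuously,
    since each takes an argument from the empty PER. For $\kw{inj}_H$, let
    $f,g\in\dom\,R$, and suppose that
    $\El(\code{id}(\code{u}_0,\code{h}(f),\code{h}(g)))$ is non-empty.
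    Then $\code{h}(f)\mathrel{E_0}\code{h}(g)$, so $f\mathrel Rg$ by
    Lemma~\ref{lm:E0}(3). Hence
    $(\bullet,\bullet)\in\El(\code{id}(|\Un_0\to\Un_0|,f,g))$. \qed
  \end{itemize}
\end{proof}

\end{document}
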